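\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Anti-invariant cohomology of metric related structures]
{On the anti-invariant cohomology of almost complex structures metric related to a complex one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compact complex surface $(M,J)$, Draghici, Li and Zhang computed the
dimension $h^-_{\tilde J}$ of the anti-invariant cohomology of the almost
complex structures $\tilde J$ metric related to $J$. We give a short proof of
their theorem which treats all surfaces at once. It rests on the fact that a
closed $\tilde J$-anti-invariant form is determined by its value at any one
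point where $\tilde J\neq\pm J$. The generic vanishing of $h^-_{\tilde J}$
follows from an $L^2$ inequality and the non-vanishing of a determinant.
\end{abstract}

\maketitle

\section{Introduction}

Li and Zhang \cite{LZ} attached to an almost complex manifold $(M,J)$ the
subgroups $H^+_J$, $H^-_J$ of $H^2(M,\mathbb R)$ formed by the classes of
closed $J$-invariant, respectively, $J$-anti-invariant 2-forms. On a compact
4-manifold these subgroups are complementary \cite{DLZ1}, so both dimensions
are known once $h^-_J=\dim H^-_J$ is. In \cite{DLZ2}, Draghici, Li and Zhang
computed this number for the structures which are {\it metric related} to an
integrable one, that is, which share with it an orientation and a compatible
metric. Their proof treats four classes of surfaces separately. It uses
Gauduchon metrics, unique continuation for harmonic forms, and the behavior of
families of elliptic operators. Tan, Wang, Zhang and Zhu \cite{TWZZ} later
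showed that $h^-_J$ vanishes generically on every compact almost complex
4-manifold, using B\"ar's theorem on nodal sets, successive cut-off
perturbations, and the Green operators of a sequence of metrics. In this paper
we prove the main theorem of \cite{DLZ2} without these tools and without
separating cases.

\vspace{0.2cm}

Section 2 fixes the notation and lists the classical results that we quote. It
ends with a proof that $h^-_J$ is upper semi-continuous in the $C^0$-topology
(Theorem \ref{semi}).

\vspace{0.2cm}

In section 3 we prove the following form of \cite[Theorem 1.1]{DLZ2}. The
explicit descriptions announced in that theorem are included in the statement.

\begin{theorem}\label{main}
Let $(M,J)$ be a compact connected complex surface and let $\mathcal J_J$ be
the space of almost complex structures metric related to $J$.

\vspace{0.1cm}

(i) The condition $h^-_{\tilde J}=0$ defines an open and dense subset of
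$\mathcal J_J$ in the $C^\infty$-topology.

\vspace{0.1cm}

(ii) Let $\tilde J\in\mathcal J_J$, $\tilde J\not\equiv\pm J$, and let $g$ be
compatible with both structures. Write their fundamental forms as $\omega$ and
$\tilde\omega=f\omega+\beta$, with $\beta$ $J$-anti-invariant. Then
$h^-_{\tilde J}\in\{0,1,2\}$, and $h^-_{\tilde J}$ is the number of the
following two conditions which are satisfied:
\begin{itemize}
\item[(A)] there is a non-trivial holomorphic 2-form, with real part $\alpha$,
such that $\beta=rJ\alpha$ on $M\setminus\alpha^{-1}(0)$ for some real
function $r$;
\item[(B)] $\beta$ has no zeros, and $f=-\langle\beta,\gamma\rangle/(2u)$ for
some closed form $\psi=u\omega+\gamma$ with $u>0$ and $\gamma$
$J$-anti-invariant.
\end{itemize}

\vspace{0.1cm}

(iii) Condition (B) can hold only if $b_1$ is even and the canonical bundle is
topologically trivial. The case $h^-_{\tilde J}=2$ of (ii) can occur only if
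$(M,J)$ is a complex torus or a K3 surface. On these surfaces it does occur for
every $J$-compatible metric $g$, and it occurs exactly when $\tilde\omega$ is
a positive function times
\begin{equation}\label{two}
2u\,\sigma-\langle\sigma,\gamma\rangle\,\omega ,
\end{equation}
where $u\omega+\gamma$ is a closed form with $u>0$ and $\gamma$
$J$-anti-invariant, and $\sigma$ is the real part of a non-trivial holomorphic
2-form.
\end{theorem}

The main new step is Proposition \ref{eval}: a non-trivial closed
$\tilde J$-anti-invariant form cannot vanish at a point where
$\tilde J\neq\pm J$. The bound $h^-_{\tilde J}\leq2$ then holds because
anti-invariant forms make up a bundle of rank two. When $h^-_{\tilde J}=2$, the
same proposition gives a holomorphic 2-form without zeros. Part (i) does not
need integrability, so we also recover the theorem of \cite{TWZZ} (Corollary
\ref{generic}). Section 3 closes by deriving the case-by-case formulas of
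\cite{DLZ2} and answering a question asked there about hyperelliptic surfaces.

\section{Definitions and preliminary results}

Throughout, $M$ is a compact connected oriented 4-manifold, and almost complex
structures are smooth and induce the given orientation. Such a structure $J$
splits the 2-forms as $\Lambda^2=\Lambda^+_J\oplus\Lambda^-_J$, according to
the sign in $\psi(J\cdot,J\cdot)=\pm\psi$. We write $\psi'$ for the component
of $\psi$ in $\Lambda^+_J$, and $\mathcal Z^-_J$ for the space of closed
sections of $\Lambda^-_J$. Taking real parts identifies the canonical bundle
$K=\Lambda^{2,0}_J$ with $\Lambda^-_J$. For $\alpha={\rm Re}\,\Phi$ with
$\Phi\in K$, we put $J\alpha={\rm Im}\,\Phi$.

Let $g$ be a $J$-compatible metric, with fundamental form
$\omega=g(J\cdot,\cdot)$, so that $|\omega|^2=2$. The bundles
$\Lambda^\pm_g$ of self-dual and anti-self-dual forms enter the orthogonal
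splittings
\begin{equation}\label{split}
\Lambda^+_J=\mathbb R\,\omega\oplus\Lambda^-_g,\qquad
\Lambda^+_g=\mathbb R\,\omega\oplus\Lambda^-_J ,
\end{equation}
and $\alpha\mapsto J\alpha$ is a rotation of $\Lambda^-_J$ by a right angle.
Every self-dual form $\eta$ without zeros determines a $g$-compatible almost
complex structure $J_\eta$, whose fundamental form is $\sqrt2\,\eta/|\eta|$.

Closed self-dual forms are harmonic. They make up a space $\mathcal H^+_g$ of
dimension $b^+$, which injects into cohomology. As in \cite{DLZ1,DLZ2},
\eqref{split} therefore gives
\begin{equation}\label{kernel}
H^-_{J_\eta}\cong\mathcal Z^-_{J_\eta}
=\{\psi\in\mathcal H^+_g \; | \; \langle\psi,\eta\rangle\equiv0\}.
\end{equation}

Besides the Hodge theorem for a fixed metric, we quote three classical results.

\vspace{0.1cm}

\noindent{\it Hopf's lemma} (\cite[Lemma 3.4]{GT}). Let $L$ be a real linear
second order elliptic operator with smooth coefficients, defined near the
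closure of a Euclidean ball $B$. Let $u$ be a smooth solution of $Lu=0$ there,
with $u>0$ in $B$. If $u(q)=0$ at some $q\in\partial B$, then $du(q)\neq0$.
(Since $u(q)=0$, the zeroth order coefficient of $L$ may have any sign.)

\vspace{0.1cm}

\noindent{\it Noether's integrality condition} (see \cite{BPV}). If $M$ admits
an almost complex structure, then $b_1+b^+$ is odd.

\vspace{0.1cm}

\noindent{\it Kodaira's theorem} (\cite{Ko}; see also \cite[Chapter VI]{BPV}).
A compact complex surface with $b_1$ even and with holomorphically trivial
canonical bundle is a complex torus or a K3 surface.

\vspace{0.1cm}

\noindent The last two are needed only for part (iii) of Theorem \ref{main}.

\vspace{0.2cm}

We now turn to semi-continuity. In \cite{DLZ2} it is proved along paths, and
near structures with a compatible symplectic form. The estimate below is a
variant of the familiar equality $\|d^+a\|=\|d^-a\|$ for 1-forms; a related
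identity appears in the openness proof of \cite{TWZZ}.

\begin{theorem}\label{semi}
Every almost complex structure $J$ on $M$ has a $C^0$-neighborhood in which
all almost complex structures $J_1$ satisfy $h^-_{J_1}\leq h^-_J$.
\end{theorem}

\begin{proof}
Fix a $J$-compatible metric, with $L^2$ product $(\cdot,\cdot)$ and norm
$\|\cdot\|$. Let $\psi$ be a closed 2-form orthogonal to $\mathcal Z^-_J$, and
write $\psi=\chi+da$ with $\chi$ harmonic. By Stokes' theorem,
$(da,*\psi)=\int_M da\wedge\psi=0$. Since $\Lambda^-_g\subset\Lambda^+_J$, we
get
\[
\|da\|^2=(da,\psi-*\psi)\leq2\,\|da\|\,\|\psi'\| ,
\]
so $\|da\|\leq2\|\psi'\|$. The form $\chi$ lies in the finite dimensional space
of harmonic forms orthogonal to $\mathcal Z^-_J$, on which
$\chi\mapsto\chi'$ is injective. Thus
$\|\chi\|\leq C\|\chi'\|\leq C(\|\psi'\|+\|da\|)$, with $C$ independent of
$\psi$, and
\[
\|\psi\|\leq(3C+2)\,\|\psi'\| .
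\]
If $\psi$ is also $J_1$-anti-invariant, then
$2\psi'=\psi(J\cdot,J\cdot)-\psi(J_1\cdot,J_1\cdot)$. For $J_1$ in a small
$C^0$-neighborhood of $J$, independent of $\psi$, this gives
$\|\psi'\|\leq\|\psi\|/(3C+3)$, and so $\psi=0$. Hence the orthogonal
projection $\mathcal Z^-_{J_1}\to\mathcal Z^-_J$ is injective.
\end{proof}

\section{Computations of $h^-_{\tilde J}$}

\subsection{Generic vanishing}
In this subsection $J$ is not assumed to be integrable.

\begin{prop}\label{dense}
Let $J$ be compatible with $g$. Then $J$ is a $C^\infty$-limit of
$g$-compatible almost complex structures with $h^-=0$.
\end{prop}

\begin{proof}
We may assume $b=b^+>0$. Let $\psi_1,\dots,\psi_b$ be a basis of
$\mathcal H^+_g$. The functionals $\psi\mapsto\langle\psi(p),v\rangle$, for
$p\in M$ and $v\in(\Lambda^+_g)_p$, have no common kernel, so they span the
dual of $\mathcal H^+_g$. Hence there are $b$ pairs $(p_i,v_i)$ with
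$\det\big(\langle\psi_j(p_i),v_i\rangle\big)\neq0$. This condition is open, so
we may take the points $p_i$ distinct. Choose a smooth self-dual form $\eta$
with $\eta(p_i)=v_i$ for all $i$. The polynomial
\[
D(t)=\det\big(\langle\psi_j,\omega+t\eta\rangle(p_i)\big)
\]
has non-zero coefficient of $t^b$, so $D(t)\neq0$ for small $t\neq0$. For
such $t$, the form $\omega+t\eta$ has no zeros, and no non-trivial combination
of the $\psi_j$ is orthogonal to it at all the $p_i$. By \eqref{kernel},
$J_{\omega+t\eta}$ has $h^-=0$, and it tends to $J$ as $t\to0$.
\end{proof}

Together with Theorem \ref{semi}, this gives the following.

\begin{cor}[\cite{TWZZ}]\label{generic}
Among all almost complex structures on $M$, those with $h^-=0$ are open and
dense in the $C^\infty$-topology.
\end{cor}

\subsection{Closed self-dual forms when $J$ is integrable}
From now on $J$ is a complex structure, $g$ is any compatible metric, and
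$\omega$ is its fundamental form. The next lemma is a known consequence of
Gauduchon's work (\cite{G1} and \cite[Lemma II.3]{G2}), on which \cite{DLZ2}
relies. We prove it directly, by the usual device of computing a flux through
level sets.

\begin{lemma}\label{trace}
Let $\psi=u\omega+\gamma\in\mathcal H^+_g$, with $\gamma$ $J$-anti-invariant.
If $u$ vanishes at one point, then $u\equiv0$ and $\psi$ is the real part of a
holomorphic 2-form.
\end{lemma}

\begin{proof}
The $(2,1)$-part of $d\psi=0$ is
\begin{equation}\label{21}
\partial(u\omega)+\bar\partial\gamma^{2,0}=0 .
\end{equation}
Applying $\bar\partial$ gives $dd^c(u\omega)=0$, where
$d^c=i(\bar\partial-\partial)$. Since $d^cu\wedge\omega=*du$, this reads
\begin{equation}\label{pde}
d\,(*du+u\,d^c\omega)=0 ,
\end{equation}
a linear elliptic equation for $u$ with the principal part of the Laplacian.

Suppose that $u$ has a zero and that $u\not\equiv0$. Changing the sign of
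$\psi$ if necessary, $\{u>0\}$ is a non-empty proper open subset of $M$. In a
chart around one of its boundary points, take the largest ball in $\{u>0\}$
centered at a nearby point of this set. The boundary of the ball contains a
zero $q$ of $u$, and $du(q)\neq0$ by Hopf's lemma. So $u$ is a coordinate
function near $q$, and there is $\delta>0$ such that
\[
\int_{\{u=c\}}|du|\,dA\geq\delta
\]
for all small regular values $c>0$. On the other hand, integrating \eqref{pde}
over $\{u\geq c\}$ and using Stokes' theorem, we find
\[
\int_{\{u=c\}}|du|\,dA=c\int_{\{u\geq c\}}dd^c\omega=O(c).
\]
By Sard's theorem there are regular values $c>0$ tending to $0$, and we have a
contradiction. Hence $u\equiv0$, and $\gamma^{2,0}$ is holomorphic by
\eqref{21}.
\end{proof}

Holomorphic 2-forms on a surface are closed. So $\mathcal Z^-_J$ is the space
of their real parts, and its dimension is $2p_g$, where $p_g$ is the geometric
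genus. The lemma also shows that, for any $p\in M$,
\begin{equation}\label{hyper}
\mathcal Z^-_J=\{\psi\in\mathcal H^+_g \; | \; \langle\psi,\omega\rangle(p)=0\}.
\end{equation}

\subsection{Evaluation at a point}
Let $\tilde J$ be a second $g$-compatible almost complex structure, with
fundamental form $\tilde\omega=f\omega+\beta$, where $\beta$ is
$J$-anti-invariant. Then $2f^2+|\beta|^2=2$, and the zeros of $\beta$ are the
points where $\tilde J=\pm J$.

\begin{prop}\label{eval}
If $\beta(p)\neq0$, then the evaluation map
$\mathcal Z^-_{\tilde J}\to(\Lambda^-_{\tilde J})_p$ is injective.
\end{prop}

\begin{proof}
Let $\psi\in\mathcal Z^-_{\tilde J}$ vanish at $p$. By Lemma \ref{trace},
$\psi={\rm Re}\,\Phi$ with $\Phi$ holomorphic. On a coordinate ball $U$ around
$p$, write $\Phi=F\,dz_1\wedge dz_2$, so that $F(p)=0$. Put
$k=\langle dz_1\wedge dz_2,\beta\rangle$, the inner product being extended
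complex bilinearly. Since $\beta(p)\neq0$, we have $k(p)\neq0$. After
multiplying $z_1$ by a constant and shrinking $U$, we may assume that
${\rm Re}\,k>0$ on $U$. Now
\[
0=\langle\psi,\tilde\omega\rangle=\langle\psi,\beta\rangle={\rm Re}\,(Fk),
\]
so $F$ takes no positive real value. Thus $F(U)$ is not a neighborhood of
$F(p)=0$, and $F\equiv0$ by the open mapping theorem. The identity theorem
gives $\Phi\equiv0$ on $M$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
(i) Openness follows from Theorem \ref{semi}. For density, apply Proposition
\ref{dense} to $\tilde J\in\mathcal J_J$ and to a metric compatible with both
$J$ and $\tilde J$. The approximating structures are compatible with the same
metric, so they lie in $\mathcal J_J$.

\vspace{0.2cm}

(ii) Put $V=\mathcal Z^-_{\tilde J}$ and $V_0=V\cap\mathcal Z^-_J$. As $M$ is
connected and $\tilde J\not\equiv\pm J$, there is a point $p$ with
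$\beta(p)\neq0$. By Proposition \ref{eval}, $V_0$ injects into the line of
$(\Lambda^+_g)_p$ orthogonal to $\omega(p)$ and $\beta(p)$. By \eqref{hyper},
$V_0$ is the kernel of a linear functional on $V$. Therefore
\[
h^-_{\tilde J}=\dim V_0+\dim V/V_0,\qquad \dim V_0\leq1,\quad\dim V/V_0\leq1 .
\]

A form $\alpha\in\mathcal Z^-_J$ lies in $V$ if and only if
$\langle\alpha,\beta\rangle\equiv0$, that is, if and only if $\beta$ is a
multiple of $J\alpha$ wherever $\alpha\neq0$. So $V_0\neq0$ is equivalent to
(A).

By Lemma \ref{trace} and \eqref{kernel}, $V\neq V_0$ if and only if there is
$\psi=u\omega+\gamma\in\mathcal H^+_g$ with $u>0$ and
\[
\langle\psi,\tilde\omega\rangle=2uf+\langle\gamma,\beta\rangle\equiv0 .
\]
This equation leaves $\beta$ no zeros, because $f=\pm1$ at a zero of $\beta$.
So $V\neq V_0$ is equivalent to (B).

\vspace{0.2cm}

(iii) Assume (B). Then $\beta$ trivializes $K\cong\Lambda^-_J$ topologically.
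By \eqref{hyper}, $\mathcal Z^-_J$ is a hyperplane in $\mathcal H^+_g$, so
$b^+=2p_g+1$ and $b_1$ is even.

Assume that (A) holds as well. Since $\alpha\in V$ and $\beta$ has no zeros,
Proposition \ref{eval} shows that $\alpha$ has no zeros. Hence $K$ is
holomorphically trivial, and $(M,J)$ is a torus or a K3 surface by Kodaira's
theorem. Moreover, $\beta=rJ\alpha$ on all of $M$, with $r$ of constant sign.
Choosing $\sigma=\pm J\alpha$ so that $\beta=|r|\sigma$, we see from (B) that
$\tilde\omega$ is $|r|/(2u)$ times the form \eqref{two}.

Conversely, let $(M,J)$ be a torus or a K3 surface and let $g$ be any
compatible metric. As $b^+=3>2=\dim\mathcal Z^-_J$, Lemma \ref{trace} provides
closed forms $u\omega+\gamma$ with $u>0$. Take any of them, and any non-zero
$\sigma\in\mathcal Z^-_J$. Then $\sigma$ has no zeros, so the form $\eta$ in
\eqref{two} has none either. The structure $J_\eta$ differs from $\pm J$ at
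every point. It satisfies (B), and it satisfies (A) with $\alpha=J\sigma$.
\end{proof}

\begin{remark}
{\rm Two ingredients of the proof of (ii) come from \cite{DLZ2}. The bound
$\dim V_0\leq1$ is a case of Proposition 3.7 there, which is proved by unique
continuation. The idea of testing $\langle\psi,\tilde\omega\rangle=0$ at a zero
of $\beta$ is taken from the proof of Theorem 3.12 there.}
\end{remark}

\subsection{Consequences of Theorem \ref{main}}
We first read off the descriptions which \cite{DLZ2} gives for the separate
classes of surfaces. Let $\tilde J\not\equiv\pm J$ be as in part (ii).

If $b_1$ is odd, or if $K$ is topologically non-trivial, then (B) fails. So
$h^-_{\tilde J}\leq1$, with equality exactly when (A) holds, and in that case
$H^-_{\tilde J}=\mathbb R[\alpha]$. This is the description in
\cite[Theorem 3.12]{DLZ2}.

If $K$ is holomorphically trivial, fix a non-zero $\alpha\in\mathcal Z^-_J$ and
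write $\beta=l\alpha+sJ\alpha$. On a Kodaira surface, $\alpha$ and $J\alpha$
are a basis of $\mathcal H^+_g$. On a torus or a K3 surface, one more form
$\psi$ completes them to a basis. Then \eqref{kernel} gives, respectively,
\[
h^-_{\tilde J}=2-\dim{\rm Span}_{\mathbb R}(l,s),\qquad
h^-_{\tilde J}=3-\dim{\rm Span}_{\mathbb R}
\big(\langle\psi,\tilde\omega\rangle,\,l|\alpha|^2,\,s|\alpha|^2\big).
\]
These are the formulas of \cite[Propositions 3.20 and 3.21]{DLZ2}.

On a hyperelliptic surface $p_g=0$, so (A) fails, and $h^-_{\tilde J}=1$
exactly when (B) holds. It is asked in \cite{DLZ2}, after Proposition 3.19,
whether $h^-$ vanishes on all of $\mathcal J_J$ for these surfaces. The answer
is no.

\begin{cor}
On every hyperelliptic surface $(M,J)$ there is $\tilde J\in\mathcal J_J$ with
$h^-_{\tilde J}=1$.
\end{cor}

\begin{proof}
Write $M=(E\times F)/G$, where $E$, $F$ are elliptic curves and the finite
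group $G$ acts diagonally, and on $E$ freely by translations. Then $K$ is the
pull-back of a flat line bundle on the curve $E/G$, so it is topologically
trivial. Take a K\"ahler metric $g$ and a section $\beta$ of $\Lambda^-_J$
without zeros. The structure $J_\beta$ satisfies (B), with $f=0$ and
$\psi=\omega$.
\end{proof}

\end{document}
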